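# A Rigorous Test of Universality in Directed Spiral Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have placed directed spiral percolation (DSP) in two new and different universality classes on the square and triangular lattices. The same growth rule is treated rigorously here on the third regular lattice, the honeycomb. Two inequalities between the mean cluster size and the connectivity lengths are proved without any scaling hypothesis. They give $2\nu_\perp\le\gamma\le 2\nu_\parallel-1$ whenever the exponents exist. They also hold for a family of planar models that includes site and bond directed percolation on the square lattice. Both published sets of DSP exponents violate both bounds by more than five times the quoted errors. Hence neither proposed class contains DSP on the honeycomb lattice. The bounds are not proved for DSP on the square and triangular lattices themselves.

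## I. Introduction

Directed spiral percolation was introduced by Santra [1] to describe connectivity in crossed fields. A cluster may grow along a fixed direction, as in directed percolation (DP), or by going straight on or turning clockwise, as in spiral percolation. Its exponents on the square lattice were found to differ from those of DP and of ordinary percolation (OP). Sinha and Santra [2] obtained another set on the triangular lattice and concluded that universality breaks down. Later studies of the hulls and of the field dependence [3] are also numerical.

More is known about planar DP. Durrett and Tanaka [4] proved several inequalities among its exponents. Duminil-Copin, Tassion and Teixeira [5] showed that critical clusters of length $n$ have width at most $n^{1-\epsilon}$, with an unspecified $\epsilon>0$. Sakai [6] derived a hyperscaling relation from their estimates.

In this paper it is shown that the exponents of DSP on the honeycomb lattice, defined exactly as in Refs. [1,2], obey
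$$2\nu_\perp\le\gamma\le2\nu_\parallel-1 .\tag{1}$$
To my knowledge these bounds are new for DP as well. The edge-speed estimates of Ref. [4] are the closest relatives of the first one, but they concern supercritical quantities. The proof uses two ideas from earlier work. One is the inversion of the pair connectedness, familiar from series expansions [7]; the point here is that the resulting kernel has a definite sign. The other is the conditional correlation inequality of van den Berg, Häggström and Kahn [8], which is extended to dependent edges and a random source. The model is described first. The bounds are then proved and compared with the published data.

## II. The Model

Sites are occupied independently with probability $p$, and the seed is occupied. The cluster $\mathcal C$ consists of the sites visited by walks that start at the seed and stay on occupied sites. The first step is free. Each later step points along the field, goes straight on, or turns clockwise. A site may be revisited, including by a field step back to the site just left, as in Ref. [1].

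Let $\lambda_\parallel\ge\lambda_\perp$ be the eigenvalues of the inertia tensor of $\mathcal C$ about its centre of mass. Following Refs. [1,2], put
$$\chi=E|\mathcal C|,\qquad \xi_\parallel^2=2E[\lambda_\parallel]/\chi,\qquad \xi_\perp^2=2E[\lambda_\perp]/\chi .$$
Let $p_c$ be the point where $\chi$ diverges. The exponents are defined by $\chi=(p_c-p)^{-\gamma+o(1)}$ and $\xi_{\parallel,\perp}=(p_c-p)^{-\nu_{\parallel,\perp}+o(1)}$. Below, $c$ and $C$ denote positive constants independent of $p\in[1/4,p_c)$.

**Layered models.** Take the directed square lattice with vertices $(x,t)$, $x+t$ even, and edges $(x,t)\to(x\pm1,t+1)$. The edges ending on level $t$ form layer $t$ and are ordered from left to right. A *layered model* is a translation-invariant arrangement of sites such that:

- each site controls one to three consecutive edges of a single layer;
- each edge is controlled by one to three sites.

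An edge is open when all the sites controlling it are occupied. Different layers are therefore independent. Site and bond DP are examples.

Write $u\to y$ if an open path leads from $u$ to $y$, and let $\tau(z)=P(0\to z)$, with $\tau(0)=1$. Let $Z_t$ be the number of vertices reached on level $t$, and put $m_t=EZ_t$ and $\rho_t=P(Z_t\ge1)$. Then $\chi=\sum_t m_t$.

Independence of the layers gives $m_{s+t}\le m_sm_t$, so
$$q=\lim_t m_t^{1/t}=\inf_{t\ge1} m_t^{1/t}>0 .$$
Thus $\chi<\infty$ exactly when some $m_t<1$. This condition is open in $p$, so $\chi\uparrow\infty$ as $p\uparrow p_c$. Since $m_1\le2p$, one has $p_c\ge1/2$.

Choose $v\in[-1,1]$ with $\sum(x-vt)\tau(x,t)=0$, and define
$$M=\sum_{x,t}(x-vt)^2\tau(x,t),\qquad J=E\min_a\sum_t(t-a)^2Z_t .$$
The eigenvalue $\lambda_\perp$ is at most the moment of inertia about any line. The eigenvalue $\lambda_\parallel$ is at least the central second moment in any direction. Hence
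$$\xi_\perp^2\le C(1+M/\chi),\qquad \xi_\parallel^2\ge cJ/\chi .\tag{2}$$

**The honeycomb lattice.** As in Refs. [1,2], the field points along a bond, at $0^\circ$. Sites of type $A$ have neighbours at $0^\circ,120^\circ,240^\circ$, and sites of type $B$ at $60^\circ,180^\circ,300^\circ$. There is no straight step. A clockwise turn lowers the heading by $60^\circ$, and the field step is available at $A$ sites.

Call a bond parallel to the field a dimer. Every site belongs to exactly one dimer $d$, whose sites are written $A(d)$ and $B(d)$. After crossing $d$ at $0^\circ$, a walk can reach its next $0^\circ$ step in only three ways:

1. The headings $300^\circ,0^\circ$ lead to the dimer $d+a$, where $a=(3/2,-\sqrt3/2)$. This requires $A(d+a)$ and $B(d+a)$.
2. The headings $300^\circ,240^\circ,180^\circ,0^\circ$ lead to $d+b$, where $b=(0,-\sqrt3)$. This requires $A(d+a)$, $B(d+b)$ and $A(d+b)$.
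3. The headings $300^\circ,240^\circ,180^\circ,120^\circ,60^\circ,0^\circ$ go round a hexagon and return to $d$.

Identify $a$ with $(1,1)$ and $b$ with $(-1,1)$. Then $B(d)$ controls the two edges entering $d$. The site $A(d)$ controls these two edges and the next one on their left. The dimers thus form a layered model.

Every walk from the seed that lasts six steps contains a $0^\circ$ step. So the DSP cluster lies within bounded distance of the seed and of boundedly many layered clusters rooted near it. Conversely, on an event of probability at least $p^2$ it contains one such cluster, which is independent of that event. The mean cluster sizes of the two models therefore differ by bounded factors. For the same reasons, Eq. (2) holds with the honeycomb lengths on the left and the layered quantities on the right.

## III. Results and Discussions

**Theorem.** *For DSP on the honeycomb lattice, and for every layered model, if $1/4\le p<p_c$ then*
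$$\xi_\perp(p)^2\le C\chi(p),\tag{3}$$
$$\chi(p)\le C+C\int_{1/4}^{p}\xi_\parallel(p')^2\,\ln^3\!\big(2+\xi_\parallel(p')\big)\,dp' .\tag{4}$$
*If the three exponents exist, they satisfy Eq. (1).*

By Section II it suffices to estimate $M$ and $J$ in a layered model with $p<p_c$.

The transverse length is considered first. A *lens* from $b$ to $e$ is a pair of open paths from $b$ to $e$ that meet only at their ends, such that no open path runs through the enclosed region from its boundary to its boundary. Let $f(z)\ge0$ be the expected number of lenses from $0$ to $z$. Let $D(\pm1,1)$ be the probabilities that the two edges leaving $0$ are open, with $D=0$ elsewhere. Let $\delta$ be the unit mass at $0$.

**Lemma 1.** *With $*$ denoting convolution,*
$$\tau+\tau*f=\delta+\tau*D .\tag{5}$$

*Proof.* Call the union of the open paths from $u$ to $y$ their backbone. Suppose it has $N_v$ vertices and $N_e$ edges, and that $N_b$ of its vertices have two outgoing backbone edges. Every backbone vertex except $y$ has an outgoing backbone edge, so
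$$\mathbf 1\{u\to y\}=N_v-N_e+N_b .$$

Start two paths from a branching vertex $b$, one along each edge. Let the left path always take the rightmost backbone edge thereafter, and the right path the leftmost. They first meet at some vertex $e$. An open path crossing the enclosed region from boundary to boundary would belong to the backbone, and its first edge would contradict these choices. So the two paths form a lens.

Conversely, a lens from $b$ to $e$ with $u\to b$ and $e\to y$ lies in the backbone. No backbone edge leaves its boundary into its interior, since the continuation to $y$ would have to reach the boundary again. It is therefore the lens just constructed from $b$. Thus $N_b$ counts these lenses.

The events $u\to b$ and $e\to y$ and the lens depend on disjoint sets of layers. The same factorization applies to vertices and edges of the backbone. Taking expectations gives $\tau=\tau*(\delta-D+f)*\tau$. One factor $\tau$ can be cancelled, because $\tau-\delta$ is supported on positive levels. ∎

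For a function $h$ write $h_k=\sum(x-vt)^kh(x,t)$. These sums converge for $\tau$ and $f$, since $m_t$ decays exponentially and $f\le\tau*D$. The zeroth moment of Eq. (5) is $\chi(1+f_0-D_0)=1$. Since $\tau_1=0$, the second moment is $M(1+f_0-D_0)=\chi(D_2-f_2)$. Consequently
$$M=\chi^2(D_2-f_2)\le\chi^2\big[(1-v)^2+(1+v)^2\big]\le4\chi^2 .$$
Together with Eq. (2) and $\chi\ge1$, this proves Eq. (3).

The same identity controls the dependence of $m_t$ on $t$.

**Lemma 2.** *Write $m_t=q^tU_t$. Then $U_0=1$, the sequence $U_t$ is nondecreasing, and*
$$U_t\le\Big\lceil\frac{t+1}{s+1}\Big\rceil U_s\qquad(s,t\ge0).$$

*Proof.* Put $\phi_s=q^{-s}\sum_xf(x,s)$, which vanishes for $s<2$. Summing Eq. (5) over $x$ gives, for $0\le\zeta<1$,
$$\Big(\sum_tU_t\zeta^t\Big)^{-1}=1-\frac{m_1}{q}\zeta+\sum_{s\ge2}\phi_s\zeta^s .$$
Since $U_t\ge1$, the right side tends to zero as $\zeta\uparrow1$. It therefore equals $(1-\zeta)\big(1-\sum_{j\ge1}g_j\zeta^j\big)$, where $g_j=\sum_{s>j}\phi_s\ge0$. It is positive for $\zeta<1$, so $\sum_j g_j\le1$.

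Hence $U_t$ is the expected number of renewals in $\{0,\dots,t\}$ for a renewal process started at $0$ with the possibly defective waiting-time law $g$. This number is nondecreasing in $t$. Restarting at the first renewal in any $s+1$ consecutive times shows that they contain at most $U_s$ renewals on average. ∎

The longitudinal bound needs a correlation inequality. Fix $s\ge1$. Choose a vertex $u$ on level $-s$ and a configuration $\omega$ with weight $P(d\omega)\mathbf 1\{u\to0\}/m_s$. By translation invariance this is a probability measure $Q$. Let $W$ be the set of vertices on level $0$ reached from $u$, and let $W^-$ and $W^+$ be its parts with $x<0$ and $x>0$.

**Lemma 3.** *If $F$ and $G$ are both increasing or both decreasing functions of a set, then*
$$Q[F(W^-)G(W^+)]\le Q[F(W^-)]\,Q[G(W^+)] .$$

*Proof.* The resampling argument is that of Section 3.1 of Ref. [8]. Order paths pointwise. The minimum $\sigma\wedge\varphi$ and maximum $\sigma\vee\varphi$ of two paths are paths made of their edges.

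Fix a path $\varphi$ from $u$ to $0$. Because a site controls consecutive edges, it is of exactly one of three kinds: it controls an edge of $\varphi$, or only edges left of $\varphi$, or only edges right of $\varphi$. Let $\omega^\varphi$ be $\omega$ with all sites of the first kind occupied. In $\omega^\varphi$, let $l(\varphi,\omega)$ and $r(\varphi,\omega)$ be the leftmost and rightmost open paths from $u$ to $0$, and let $W^\pm(\varphi,\omega)$ be the reached sets.

Suppose $\varphi\le\varphi'$, possibly with different starting points, and let $\sigma$ be open in $\omega^{\varphi'}$. Then $\sigma\wedge\varphi$ is open in $\omega^\varphi$. Indeed, a site that controls an edge left of $\varphi$ and also an edge of $\varphi'$ must control the edge of $\varphi$ between them.

This fact and its mirror image show that $l$, $r$ and $W^+$ increase, while $W^-$ decreases, as $\varphi$ moves to the right. With $\varphi'=\varphi$ they show that $l$ and $W^-$ depend only on the sites left of $\varphi$. Likewise $r$ and $W^+$ depend only on the sites right of $\varphi$.

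Now fix $u$ and condition on $u\to0$. The event that $\varphi$ is the leftmost open path does not involve the sites right of $\varphi$. Given this event and $W^-$, the rightmost path and $W^+$ are therefore distributed as $r(\varphi,\omega)$ and $W^+(\varphi,\omega)$ with a fresh $\omega$. The mirror statement also holds.

Take independent configurations $\omega_0,\omega_1,\dots$ and any initial path $\varphi_0$, and set
$$\psi_n=r(\varphi_n,\omega_{2n}),\qquad \varphi_{n+1}=l(\psi_n,\omega_{2n+1}).$$
The law of the rightmost open path is stationary for the finite Markov chain $\psi_n$. The chain converges to it, since a fully occupied $\omega_{2n}$ sends every state to the same path. Thus the pair
$$W^-(\psi_n,\omega_{2n+1}),\qquad W^+(\varphi_{n+1},\omega_{2n+2})$$
converges in law to $(W^-,W^+)$.

Order the even configurations by inclusion and the odd ones by reverse inclusion. The first set is then decreasing and the second increasing. The Harris inequality [9] gives the assertion for fixed $u$.

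Finally, run the chains for $u\le u'$ with the same configurations and with $\varphi_0\le\varphi_0'$. They stay ordered. So the conditional means of $F(W^-)$ and $G(W^+)$ are monotone in $u$, in opposite senses. Chebyshev's sum inequality completes the average over $u$. ∎

**Lemma 4.** *With $\ell=1/(1-q)$,*
$$p\sum_t\frac{dm_t}{dp}\le48\,\ell^2(2+\ln\ell).$$

*Proof.* By Russo's formula [9], $p\,dm_t/dp$ is the expected number of occupied sites pivotal for $0\to y$, summed over $y$ on level $t$. Such a site controls an edge of every open path from $0$ to $y$. Each layer therefore holds at most three of them. If layer $s$ holds one, the backbone meets level $s$ in one vertex or in two neighbouring vertices. Let $n(s,t)$ be the probability of this last event, summed over $y$.

For $s<t$, translate the leftmost backbone vertex of level $s$ to the origin. The source $u$ then ranges over level $-s$ and the target $y$ over level $t-s$. The weight $\mathbf 1\{u\to0\to y\}$ has total mass $m_sm_{t-s}$. After normalization it becomes $Q\otimes Q^*$, where $Q^*$ is the analogue of $Q$ for the time-reversed model, which is again layered.

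Let $S$ be the set of vertices on level $0$ from which $y$ is reached. Let $L$ be the event that $W\cap S$ has no point with $x<0$, and $R$ the event that it has none with $x>2$. Then
$$n(s,t)=m_sm_{t-s}\,(Q\otimes Q^*)(L\cap R).$$
Apply Lemma 3 to $W$ with $S$ fixed, and then to $S$. This shows that $L$ and $R$ are negatively correlated.

On each level a nonempty backbone has exactly one leftmost vertex. It has at most two vertices with no backbone vertex more than two units to their right. Undoing the translation gives
$$(Q\otimes Q^*)(L)=\frac{m_t}{m_sm_{t-s}},\qquad (Q\otimes Q^*)(R)\le\frac{2m_t}{m_sm_{t-s}} .$$
Hence $n(s,t)\le2m_t^2/(m_sm_{t-s})$. This also holds for $s=t$, where $n(t,t)=m_t$. Therefore
$$p\frac{dm_t}{dp}\le6\sum_{s=0}^t\frac{m_t^2}{m_sm_{t-s}}=6q^t\sum_{s=0}^t\frac{U_t^2}{U_sU_{t-s}} .$$

For $s\le t/2$, Lemma 2 gives $U_t\le2U_{t-s}$ and $U_t\le2U_s(t+1)/(s+1)$. The right side is thus at most $48q^t(t+1)[1+\ln(t+1)]$. To sum over $t$, use
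$$1+\ln(t+1)\le\ln\ell+\frac{t+1}{\ell},\qquad \sum_t(t+1)q^t=\ell^2,\qquad \sum_t(t+1)^2q^t\le2\ell^3 .\qquad∎$$

It remains to compare the decay length $\ell$ with the radius of gyration.

**Lemma 5.** *If $\ell$ is large enough, then $\sqrt{J/\chi}\ge c\,\ell/\ln\ell$.*

*Proof.* Use $Q$ with $s=t$. Translation invariance gives
$$Q(|W^-|\ge i,\ |W^+|\ge j)=w(i+j),\qquad w(i)=E(Z_t-i)_+/m_t .$$
By Lemma 3, $w(i)\le w(1)^i=(1-\rho_t/m_t)^i$. Summing over $i\ge0$ yields
$$EZ_t^2\le2m_t^2/\rho_t .$$

Lemma 2 gives $m_t\le(t+1)q^t$, and trivially $m_t\le(t+1)\rho_t$. Use the first bound for $t>\ell^2$ and the second for $t\le\ell^2$. It follows that the levels with $\rho_t\le\ell^{-5}$ contribute at most $1/4\le\chi/4$ to $\chi$ when $\ell$ is large.

Divide the other levels into $n\le1+5\log_2\ell$ intervals $I_k=\{t:2^{-k-1}<\rho_t\le2^{-k}\}$. The cluster reaches $I_k$ with probability at most $2^{-k}$, so the Cauchy–Schwarz inequality gives
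$$E\Big(\sum_{t\in I_k}Z_t^2\Big)^{1/2}\le2\Big(\sum_{t\in I_k}m_t^2\Big)^{1/2}.$$
Since $U_t$ is nondecreasing, $\chi\ge\ell m_t$ for every $t$, and so $\sum_t m_t^2\le\chi^2/\ell$. The sum of these expectations over $k$ is therefore at most $2\chi\sqrt{n/\ell}$.

Put $h=\sqrt{J/\chi}$. By Markov's inequality, on average at most $\chi/4$ vertices lie more than $2h$ from the mean level of their cluster. The other vertices lie on at most $4h+1$ levels. One more use of Cauchy–Schwarz gives
$$\chi/2\le\sqrt{4h+1}\cdot2\chi\sqrt{n/\ell},$$
that is, $4h+1\ge\ell/(16n)$. ∎

*End of the proof of the Theorem.* Lemma 5 and Eq. (2) give
$$\ell^2(2+\ln\ell)\le C+C\xi_\parallel^2\ln^3(2+\xi_\parallel).$$
Integrating Lemma 4, with $\chi(1/4)\le2$, proves Eq. (4).

Equation (3) gives $2\nu_\perp\le\gamma$. Since $\chi$ diverges, the integral in Eq. (4) diverges, so $2\nu_\parallel\ge1$. The integral is then $(p_c-p)^{1-2\nu_\parallel+o(1)}$, which gives $\gamma\le2\nu_\parallel-1$. ∎

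The bounds are compared with published values in Table I.

**Table I.** Equation (1) requires each row to be nondecreasing from left to right. All entries are computed from the cited values.

| Model | $2\nu_\perp$ | $\gamma$ | $2\nu_\parallel-1$ | Eq. (1) |
|---|---|---|---|---|
| DP, series estimates [10] | 2.194 | 2.278 | 2.468 | satisfied |
| DSP, square [1,2] | $2.24\pm0.06$ | $1.85\pm0.01$ | $1.66\pm0.02$ | both violated |
| DSP, square, proposed fractions [1] | 7/3 | 11/6 | 5/3 | both violated |
| DSP, triangular [2] | $2.46\pm0.04$ | $1.98\pm0.02$ | $1.72\pm0.04$ | both violated |
| OP, as listed in [1] | 8/3 | 43/18 | 5/3 | both violated |

The DP value of $\gamma$ lies inside an allowed window of width only $0.27$. For the DSP estimates the window is empty. Equation (1) forces $\nu_\parallel-\nu_\perp\ge1/2$, whereas the simulations gave $0.21$ and $0.13$. Each of the four violations by the simulation data exceeds five times the combined error.

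It follows that DSP on the honeycomb lattice has neither of the two reported sets of exponents, nor those of OP. If DSP has the same exponents on the three regular lattices, then both reported sets are non-asymptotic. If instead both sets are asymptotic, DSP must fall into a different class on each of the three lattices.

The argument stops short of the square and triangular lattices. There a walk can travel arbitrarily far against the drift, and two walks can cross without each being able to follow the other. Layer independence and the ordering of paths are then lost. The OP row of Table I shows that any extension must use directedness in an essential way. The DSP estimates violate Eq. (1) in the same sense as OP does. This suggests that they are effective exponents of a crossover from OP to DP, but that interpretation is not proved here.

## IV. Conclusion

DSP on the honeycomb lattice reduces to a planar directed model with dependent edges. For this model, and for DP on the square lattice, the mean cluster size is bounded above and below in terms of the two connectivity lengths. The existence of exponents is not proved, but whenever they exist they satisfy $2\nu_\perp\le\gamma\le2\nu_\parallel-1$. The exponents on which the reported breakdown of universality rests lie far outside this range, so they describe none of these models. Proving the same bounds for DSP on the square and triangular lattices would refute those values outright, and remains open.
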